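\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Prob}[Th]{Problem}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\V}{\operatorname{V}}

\begin{document}

\title[Lattice polygons with a given volume polynomial]
{A short construction of lattice polygons\\ with a given volume polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{volume polynomial, lattice polygon, mixed area, binary quadratic form, toric surface}
\subjclass[2020]{Primary 52B20, 52A39; Secondary 14M25}

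\begin{abstract}
We give a short proof of the theorem of Soprunov and Soprunova that
$Ax^2+2Bxy+Cy^2$ is the normalized volume polynomial of two lattice polygons
whenever $A,B,C$ are non-negative integers with $AC\leq B^2$. A triangle and a
trapezoid, both of height one, settle the case $A+C\leq 2B$, and a descent used
by Huh for algebraic surfaces reduces the theorem to that case. The
construction also shows that the sum of the two polygons can be taken to have
at most five sides, which is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ and $L$ be non-empty compact convex sets in $\R^2$, and let $\Vol_2$
stand for twice the Euclidean area. By a theorem of Minkowski \cite{Min03}
(see \cite[Sec.~5.1]{Sch14}), there is a number $\V(K,L)\geq 0$, the normalized
{\it mixed area}, such that
\begin{equation}\label{e:poly}
\Vol_2(xK+yL)=\Vol_2(K)\,x^2+2\V(K,L)\,xy+\Vol_2(L)\,y^2
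\quad\text{for all }x,y\geq 0.
\end{equation}
This quadratic form is the normalized {\it volume polynomial} of the pair
$(K,L)$. Its coefficients obey Minkowski's inequality
$\Vol_2(K)\Vol_2(L)\leq\V(K,L)^2$.

To determine all volume polynomials of $n$ convex sets in $\R^d$ is the
Heine--Shephard problem. Heine \cite{Hei38} treated three sets in the plane,
and Shephard \cite{She60} two sets in any dimension. For recent work on general
$n$ and $d$, see Folkerts \cite{Fol}. When $K$ and $L$ are lattice polygons,
$\Vol_2(K)$, $\V(K,L)$, and $\Vol_2(L)$ are integers, and the problem becomes
an arithmetic one.

\begin{Prob}\label{Pr:main}
Let $A,B,C\in\Z_{\geq 0}$ satisfy $AC\leq B^2$. Are there lattice polygons $P$
and $Q$ with $\Vol_2(P)=A$, $\V(P,Q)=B$, and $\Vol_2(Q)=C$?
\end{Prob}

Soprunov and Soprunova \cite{SS24} proved that the answer is always yes. (By
contrast, Gerrity and Soprunov \cite{GS26} found arithmetic obstructions to
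prescribing the pairwise mixed areas of four lattice polygons.) The proof in
\cite{SS24}, the only earlier one known to us, has two stages. First, a
Euclidean algorithm with a modified last step brings the form to the shape
$ax^2+2bxy-cy^2$ with $a+2b-c>0$, while keeping control of the entries of the
transition matrix. Then the polygons are chosen from one of four families of
hexagons, according to the parities of $a$ and $c$, and the mixed area is
computed for each family from support functions. A further construction covers
$AC=0$.

In this note we reprove their result in full (Theorem~\ref{T:main}) from one
family of examples and an induction of a few lines. The examples, given in
Proposition~\ref{P:base}, consist of a triangle and a trapezoid, and they are
verified with the formula for the area of a trapezoid. The induction replaces a
pair $(P,R)$ by $(P,P+R)$. There is no transition matrix to track, no
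distinction by parity, and no use of the support function formula for mixed
areas.

The induction is due to Huh. In his description of the homology classes of
irreducible surfaces in $\PP^2\times\PP^2$, he uses the step
$(A,B,C)\mapsto(A,\,B-A,\,A-2B+C)$ to pass from the condition $AC\leq B^2$ to
the linear condition $A+C\leq 2B$, see \cite[Prop.~6]{Huh13}. He then solves
the linear case with linear systems of De Jonqui\`eres type on blow-ups of
$\PP^2$ at general points. Such a surface is not toric once there are four or
more points, so that construction does not supply polygons. Our contribution is
Proposition~\ref{P:base}, which solves the linear case with lattice polygons.
It can be regarded as a toric counterpart of Huh's linear systems.

Sections~\ref{S:prelim}--\ref{S:main} contain the whole proof, including the
induction. In Section~\ref{S:toric} we read off a sharp bound on the number of
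sides and state its consequence for toric surfaces.

\section{Preliminaries}\label{S:prelim}

By a {\it lattice polygon} we mean the convex hull of a non-empty finite subset
of $\Z^2$. Points and segments are allowed, as they must be when $AC=0$. The
Minkowski sum of two lattice polygons is again a lattice polygon. We say that
$(P,Q)$ {\it realizes} a form $F$ if $F(x,y)=\Vol_2(xP+yQ)$ for all
$x,y\geq 0$. By \eqref{e:poly}, the pair $(P,Q)$ realizes $Ax^2+2Bxy+Cy^2$
exactly when
\begin{equation}\label{e:three}
\Vol_2(P)=A,\qquad \Vol_2(Q)=C,\qquad \Vol_2(P+Q)=A+2B+C.
\end{equation}

We write $(u,v)$ for the coordinates in the plane and call $v$ the height.
Suppose the heights of the points of a lattice polygon $K$ fill the interval
$[0,h]$, and let $\ell_j$ be the length of its horizontal section at height
$j$. All vertices of $K$ have integer height, so the sections at integer
heights cut $K$ into trapezoids of height one, possibly degenerate. Hence
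\begin{equation}\label{e:trap}
\Vol_2(K)=(\ell_0+\ell_1)+\dots+(\ell_{h-1}+\ell_h).
\end{equation}
We need this only for $h=1$ and $h=2$.

\section{Polygons of height one}\label{S:base}

If two lattice polygons have height one, their mixed area is the length of the
middle section of their sum. In the next proposition we make this length equal
to $B$, see Figure~\ref{F:base}.

\begin{Prop}\label{P:base}
Let $A,B,C\in\Z_{\geq 0}$ satisfy $A\leq B$ and $A+C\leq 2B$, and put
$m=\min(B,C)$. Then $Ax^2+2Bxy+Cy^2$ is realized by
\begin{align*}
P&=\conv\{(0,0),\,(A,0),\,(0,1)\},\\
Q&=\conv\{(B-m,0),\,(B,0),\,(0,1),\,(C-m,1)\}.
\end{align*}
\end{Prop}

\begin{proof}
By \eqref{e:trap}, $\Vol_2(P)=A$ and $\Vol_2(Q)=m+(C-m)=C$. The sections of
$P+Q$ at heights $0$ and $2$ are the sum of the two bottom sides and the sum of
the two top sides, so they have lengths $A+m$ and $C-m$.

We claim that the section at height $1$ is $0\leq u\leq B$. The two hypotheses
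say that $A+C-m\leq B$. Checking the vertices, we see that $u\geq 0$ on both
polygons, that $u+Av\leq A$ on $P$, and that $u+Av\leq B$ on $Q$. Thus
$u\geq 0$ and $u+Av\leq A+B$ on $P+Q$, which for $v=1$ gives $0\leq u\leq B$.
Both ends are attained, since $(0,1)=(0,0)+(0,1)$ and $(B,1)=(0,1)+(B,0)$ lie
in $P+Q$.

Now \eqref{e:trap} gives $\Vol_2(P+Q)=(A+m)+2B+(C-m)=A+2B+C$, so
\eqref{e:three} holds.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.62,every node/.style={font=\small}]
\draw[thick,fill=black!10] (0,0)--(2,0)--(0,1)--cycle;
\node[below] at (1,0) {$A$};
\node at (2.9,.5) {$+$};
\begin{scope}[shift={(4,0)}]
\draw[thick,fill=black!10] (0,0)--(4,0)--(1,1)--(0,1)--cycle;
\node[below] at (2,0) {$m=B$};
\node[above] at (.5,1) {$C-m$};
\end{scope}
\node at (9.2,.5) {$=$};
\begin{scope}[shift={(10.5,0)}]
\draw[thick,fill=black!10] (0,0)--(6,0)--(4,1)--(1,2)--(0,2)--cycle;
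\draw[dashed] (0,1)--(4,1);
\node[below] at (3,0) {$A+m$};
\node[below] at (2,1) {$B$};
\node[above] at (.5,2) {$C-m$};
\end{scope}
\begin{scope}[shift={(0,-3.5)}]
\draw[thick,fill=black!10] (0,0)--(2,0)--(0,1)--cycle;
\node[below] at (1,0) {$A$};
\node at (2.9,.5) {$+$};
\begin{scope}[shift={(4,0)}]
\draw[thick,fill=black!10] (1,0)--(4,0)--(0,1)--cycle;
\node[below] at (2.5,0) {$m=C$};
\end{scope}
\node at (9.2,.5) {$=$};
\begin{scope}[shift={(10.5,0)}]
\draw[thick,fill=black!10] (1,0)--(6,0)--(4,1)--(0,2)--(0,1)--cycle;
\draw[dashed] (0,1)--(4,1);
\node[below] at (3.5,0) {$A+m$};
\node[below] at (2,1) {$B$};
\end{scope}
\end{scope}
\end{tikzpicture}
\caption{$P$, $Q$, and $P+Q$ for $(A,B,C)=(2,4,5)$ (top) and $(2,4,3)$ (bottom)}
\label{F:base}
\end{figure}

\section{The volume polynomial}\label{S:main}

We can now answer Problem~\ref{Pr:main}. The last paragraph of the proof is
the descent of \cite[Prop.~6]{Huh13}, written for polygons.

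\begin{Th}[Soprunov--Soprunova]\label{T:main}
If $A,B,C\in\Z_{\geq 0}$ and $AC\leq B^2$, then some pair of lattice polygons
$(P,Q)$ realizes $F(x,y)=Ax^2+2Bxy+Cy^2$.
\end{Th}

\begin{proof}
We use induction on $A+C$. By symmetry we may assume $A\leq C$. Then
$A^2\leq AC\leq B^2$, so $A\leq B$. If $A+C\leq 2B$, which includes the initial
case $A+C=0$, apply Proposition~\ref{P:base}. If $B=0$, then $A=0$, and we take
$P=\{(0,0)\}$ and $Q=\conv\{(0,0),\,(C,0),\,(0,1)\}$.

Otherwise $A+C>2B>0$. Consider
$$f(x,y)=F(x-y,y)=Ax^2+2(B-A)xy+(A-2B+C)y^2.$$
The integers $A$, $B-A$, and $A-2B+C$ are non-negative, and
$$(B-A)^2-A(A-2B+C)=B^2-AC\geq 0.$$
Since $A-2B+C\leq C-B<C$, the induction hypothesis gives lattice polygons
$(P,R)$ realizing $f$. Put $Q=P+R$. As $P$ is convex, $xP+yP=(x+y)P$ for
$x,y\geq 0$, and therefore
\[
\Vol_2(xP+yQ)=\Vol_2\big((x+y)P+yR\big)=f(x+y,y)=F(x,y).\qedhere
\]
\end{proof}

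\begin{Ex}
For $(A,B,C)=(15,21,29)$, one step gives $(15,6,2)$. After exchanging the
variables, a second step takes $(2,6,15)$ to $(2,4,5)$, which is realized by
the triangle $T$ and the trapezoid $Z$ in the top row of Figure~\ref{F:base}.
Going back, we find that $15x^2+42xy+29y^2$ is realized by
\begin{align*}
P=T+Z&=\conv\{(0,0),\,(6,0),\,(4,1),\,(1,2),\,(0,2)\},\\
Q=2T+Z&=\conv\{(0,0),\,(8,0),\,(4,2),\,(1,3),\,(0,3)\}.
\end{align*}
\end{Ex}

\section{Connection to toric surfaces}\label{S:toric}

The polygons of \cite{SS24} use up to six outer normals, and they lead there to
toric surfaces with up to six rays. The construction above needs only five.
Recall that the outer normals to the sides of $P+Q$ are those of $P$ together
with those of $Q$. Here a segment has two sides and a point has none.

\begin{Prop}\label{P:five}
For the pair constructed in Theorem~\ref{T:main}, the polygon $P+Q$ has at most
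five sides. If $A=C=1$ and $B\geq 2$, then $P+Q$ has at least five sides for
every pair of lattice polygons realizing $F$.
\end{Prop}

\begin{proof}
In Proposition~\ref{P:base}, the vertices of $P+Q$ are among the six endpoints
of its sections at heights $0$, $1$, $2$. If $m=C$, the two top endpoints
coincide. If $m=B$, the three left endpoints lie on the line $u=0$. Either way
there are at most five vertices. In the case $B=0$ there are at most three. The
inductive step replaces the sum $P+R$ by $2P+R$, which has the same outer
normals. This proves the first claim.

If $A=C=1$, then $P$ and $Q$ are lattice triangles of normalized area one.
Their sides, oriented counterclockwise, are primitive lattice vectors, so each
is determined by its outer normal. If $P+Q$ has at most four sides, the
triangles share two outer normals, hence two side vectors. Then $Q$ is a
translate of $P$, and $B=1$.
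\end{proof}

We use the following standard fact \cite[Secs.~3.4, 5.3, 5.4]{Ful93}. If a
complete fan refines the normal fans of lattice polygons $P$ and $Q$, then
these polygons define globally generated Cartier divisors $D$ and $E$ on the
associated toric surface, and $(D,D)=\Vol_2(P)$, $(D,E)=\V(P,Q)$,
$(E,E)=\Vol_2(Q)$.

\begin{Cor}
Every triple $(A,B,C)\in\Z_{\geq 0}^3$ with $AC\leq B^2$ equals
$\big((D,D),(D,E),(E,E)\big)$ for two globally generated Cartier divisors on a
projective, possibly singular, toric surface whose fan has at most five rays.
\end{Cor}

\begin{proof}
For the zero triple, take $D=E=0$ on $\PP^2$. For any other triple, the
polygons of Theorem~\ref{T:main} satisfy $\Vol_2(P+Q)=A+2B+C>0$. The normal fan
of $P+Q$ then defines a projective toric surface. It refines the normal fans of
$P$ and $Q$, and it has at most five rays by Proposition~\ref{P:five}.
\end{proof}

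\section{Conclusion}

The proof of Theorem~\ref{T:main} uses Minkowski's inequality only to ensure
that $\min(A,C)\leq B$ at each step of the descent. It shows that, for $B>0$,
the two polygons can always be taken to be non-negative integer combinations of
one triangle and one trapezoid of height one, possibly degenerate. Adding one
polytope to another changes the volume polynomial by a linear substitution in
every dimension and for any number of polytopes. The descent to the range
$A+C\leq 2B$ and Proposition~\ref{P:base}, however, are specific to two
polygons, and we make no claim about the generalizations conjectured in
\cite[Sec.~6]{SS24}.

\end{document}
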